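\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hoch}{\operatorname{HH}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\ot}{\otimes}
\newcommand{\unit}{\mathbf{1}}

\begin{document}

\title[Retracts and separable equivalences]{Retracts, separable equivalences and finitely generated cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

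\begin{abstract}
We give a short proof of Bergh's theorem that separable equivalences of algebras preserve finite generation of Hochschild cohomology. It rests on the observation that the Noetherian property of cohomology passes to retracts of functors, without any assumption on how the retraction interacts with products. The same observation applies directly to skew group algebras, and hence to finite symmetric tensor categories in characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The support varieties of \cite{SnashallSolberg} attach geometric objects to the modules over an algebra, by means of Hochschild cohomology. They behave like the varieties of modules over a finite group once the cohomology is finitely generated; see \cite{EHSST}. This condition is hard to verify by computation, and so it is useful to be able to move it from one algebra to another.

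Separable equivalences, which go back to \cite{Kadison}, provide a way of doing so. Linckelmann proved in \cite{Linckelmann} that they preserve finite generation for symmetric algebras, and Bergh removed the symmetry assumption in \cite[Theorem 3.7]{Bergh}. Sand{\o}y independently adapted Linckelmann's argument to skew group algebras in \cite{Sandoy}. These proofs, the only ones we know of, follow a common plan. In Bergh's version, the algebra $B$ is a bimodule summand of a tensor product $V \ot_A U$, and the Noetherian property travels through three rings:
$$\Hoch^*(A) \longrightarrow \Ext_{B^e}^*(V \ot_A U, V \ot_A U) \supseteq \Hoch^*(B).$$
For the first step, one builds an adjunction from the duals of $U$ and $V$, and proves an Eckmann-Shapiro lemma which respects Yoneda products. For the second, one uses a lemma of Linckelmann on direct summands.

In this paper, we prove Bergh's theorem in its full generality without comparing any cohomology rings. The point is that if complexes are admitted as coefficients, then every finitely generated graded submodule of $\Ext^*(M,Y)$ is the \emph{image} of the map induced by a change of coefficients. Such images are visible from the functor $\Ext^*(M,-)$ alone. As a result, the Noetherian property descends to this functor from any functor of which it is a retract, whatever ring acts on the latter. This is the content of Section \ref{sec:retracts}. In Section \ref{sec:separable} we deduce the theorem, using only the lifting of maps to projective resolutions and the ordinary Hom-tensor adjunction. The dual bimodules, the multiplicative Eckmann-Shapiro lemma, the middle ring above and the lemma on summands all drop out.

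The final section is not needed for the theorem. There we show that Bergh's application to symmetric tensor categories also follows from Section \ref{sec:retracts}, with no use of Hochschild cohomology.

\section{A finiteness lemma for retracts}\label{sec:retracts}

Hilbert's proof that rings of invariants are finitely generated (cf.\ \cite{Hilbert}) chooses generators in a larger ring, and then applies a retraction which is linear over the invariants. In this section, we imitate that argument, with naturality taking the place of linearity. Natural retractions of Hom functors are familiar from the theory of separable functors in \cite{NVV}.

We first fix notation. Let $R$ be a ring, and $C$ and $Z$ complexes of left $R$-modules; a module is regarded as a complex concentrated in degree zero. A \emph{chain map of degree $n$} is a family $f$ of homomorphisms $C_i \to Z_{i-n}$ with $df = fd$. It is null-homotopic if $f = dh+hd$ for some family $h$ of homomorphisms $C_i \to Z_{i-n+1}$. We write $[C,Z]$ for the direct sum, over all $n \in \mathbb{Z}$, of the groups of homotopy classes of chain maps of degree $n$. Since composition is associative, $[C,-]$ is a functor from complexes (and chain maps of degree zero) to right modules over the ring $[C,C]$. For a projective resolution $Q$ of a module $M$, and a module $Y$, we have
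$$[Q,Q] = \Ext_R^*(M,M), \qquad [Q,Y] = \Ext_R^*(M,Y),$$
and composition is the Yoneda product. This is the usual description of $\Ext$ by resolutions; see \cite[Chapter 2]{Benson}.

\begin{lemma}\label{lem:retract}
Let $Q$ be a projective resolution of an $R$-module $M$. Let $\Lambda$ be any ring, and $\Phi$ a functor from complexes of $R$-modules to right $\Lambda$-modules. Suppose that there are maps
$$[Q,Z] \xrightarrow{\ \iota\ } \Phi(Z) \xrightarrow{\ \rho\ } [Q,Z],$$
natural in the complex $Z$, with $\rho \iota = 1$. If $Y$ is an $R$-module for which $\Phi(Y)$ is Noetherian, then $\Ext_R^*(M,Y)$ is a Noetherian right module over $E = \Ext_R^*(M,M)$.
\end{lemma}

No relation between $\Lambda$ and $E$ is assumed, and $\iota$ and $\rho$ are not required to be linear over either ring.

\begin{proof}
Let $L$ be a nonzero submodule of $[Q,Y]$, and $S$ the set of leading terms (that is, homogeneous components of highest degree) of its nonzero elements. As $\Phi(Y)$ is Noetherian, we can choose $\eta_1, \dots, \eta_r \in S$ such that
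$$\iota(S) \subseteq \iota(\eta_1) \Lambda + \cdots + \iota(\eta_r) \Lambda .$$
Let $F$ be the direct sum of $r$ copies of $Q$, with the $i$th copy reindexed so that a representative of $\eta_i$ becomes a chain map of degree zero. These representatives form a chain map $g \colon F \to Y$. Since $[Q,F]$ is a sum of $r$ shifted copies of $E$, the induced map $g_* \colon [Q,F] \to [Q,Y]$ has image $\sum \eta_i E$. Now consider the commutative diagram
$$\begin{CD}
[Q,F] @>{\iota}>> \Phi(F) @>{\rho}>> [Q,F] \\
@V{g_*}VV @V{\Phi(g)}VV @V{g_*}VV \\
[Q,Y] @>{\iota}>> \Phi(Y) @>{\rho}>> [Q,Y]
\end{CD}$$
By the left square, $\Ima \Phi(g)$ contains each $\iota(\eta_i)$. Being a $\Lambda$-submodule, it then contains $\iota(S)$. The right square therefore gives
$$S = \rho \iota (S) \subseteq \rho \left( \Ima \Phi(g) \right) \subseteq \Ima g_* = \eta_1 E + \cdots + \eta_r E .$$

We finish as in the Hilbert basis theorem. Choose $x_i \in L$ with leading term $\eta_i$. The leading term of any nonzero $x \in L$ can be written as $\sum \eta_i \theta_i$, with $\theta_i \in E$ homogeneous of degree $\deg x - \deg \eta_i$. Then $x - \sum x_i \theta_i$ lies in $L$, and is zero or of lower degree than $x$. As $[Q,Y]$ vanishes in negative degrees, induction shows that $x_1, \dots, x_r$ generate $L$.
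\end{proof}

\section{Separable division}\label{sec:separable}

In this section, we deduce Bergh's theorem from Lemma \ref{lem:retract}. Throughout, $k$ is a commutative Noetherian ring, and $A$ and $B$ are $k$-algebras which are finitely generated and projective as $k$-modules. The ring $k$ acts centrally on all bimodules, so that $A$-bimodules are left modules over $A^e = A \ot_k A^{\op}$. We write $\Hoch^*(A)$ for the ring $\Ext_{A^e}^*(A,A)$.

\begin{definition}\cite{Bergh, BerghErdmann, Kadison, Linckelmann}
(1) Let ${_AU_B}$ and ${_BV_A}$ be bimodules, each finitely generated and projective as a left module and as a right module. If the $B$-bimodule $V \ot_A U$ has a direct summand isomorphic to $B$, we say that $B$ \emph{separably divides} $A$. If, moreover, the $A$-bimodule $U \ot_B V$ has a direct summand isomorphic to $A$, we call the two algebras \emph{separably equivalent}.

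(2) Condition \textbf{Fgb} for $A$ says that $\Hoch^*(A)$ is a Noetherian ring, over which the right module $\Ext_{A^e}^*(A,X)$ is finitely generated whenever $X$ is a finitely generated $A$-bimodule.
\end{definition}

By \cite{Gerstenhaber}, the ring $\Hoch^*(A)$ is graded-commutative, so it is left Noetherian if and only if it is right Noetherian. Since we may take $X=A$, condition \textbf{Fgb} just says that $\Ext_{A^e}^*(A,X)$ is a Noetherian right $\Hoch^*(A)$-module for all finitely generated $X$.

\begin{theorem}[{\cite[Theorem 3.7]{Bergh}}]\label{thm:main}
Let $A$ and $B$ be algebras over a commutative Noetherian ring $k$, both finitely generated and projective as $k$-modules. If $B$ separably divides $A$, then \emph{\textbf{Fgb}} for $A$ implies \emph{\textbf{Fgb}} for $B$. Consequently, \emph{\textbf{Fgb}} is invariant under separable equivalence.
\end{theorem}

\begin{proof}
Let $U$ and $V$ be as in the definition. Take a free $A^e$-resolution $P$ of $A$ and a projective $B^e$-resolution $Q$ of $B$, and put $T = V \ot_A P \ot_A U$. Since $U$ and $V$ are projective over $A$, this complex resolves $V \ot_A U$. Its terms are sums of copies of $V \ot_k U$, which is a projective $B^e$-module because $U$ and $V$ are projective over $B$. The inclusion and projection for the summand $B$ of $V \ot_A U$ therefore lift to chain maps $j \colon Q \to T$ and $p \colon T \to Q$, with $pj$ homotopic to the identity. For every complex $Z$ of $B$-bimodules, we obtain natural maps
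$$[Q,Z] \xrightarrow{\ p^*\ } [T,Z] \xrightarrow{\ j^*\ } [Q,Z]$$
whose composite is the identity.

Next, put $\widetilde{Z} = \Hom_{B^e}(V \ot_k U, Z)$. This is a complex of $A$-bimodules, with $(a \varphi a')(v \ot u) = \varphi(va \ot a'u)$. The Hom-tensor adjunction
$$\Hom_{B^e}(V \ot_A P_i \ot_A U, Z_l) \simeq \Hom_{A^e}(P_i, \widetilde{Z}_l)$$
sends $f$ to $x \mapsto \left( v \ot u \mapsto f(v \ot x \ot u) \right)$. It is natural in both variables, and so it identifies $[T,Z]$ with $[P, \widetilde{Z}]$, naturally in $Z$. Thus Lemma \ref{lem:retract} applies, with $R=B^e$, $M=B$ and
$$\Lambda = [P,P] = \Hoch^*(A), \qquad \Phi(Z) = [P, \widetilde{Z}].$$

Finally, let $Y$ be a finitely generated $B$-bimodule. Then $\widetilde{Y}$ is finitely generated, even over $k$, as it is a submodule of $\Hom_k(V \ot_k U,Y)$. If \textbf{Fgb} holds for $A$, then $\Phi(Y) = \Ext_{A^e}^*(A, \widetilde{Y})$ is a Noetherian $\Lambda$-module. By the lemma, $\Ext_{B^e}^*(B,Y)$ is a Noetherian right $\Hoch^*(B)$-module, as required.
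\end{proof}

\begin{remark}\label{rem:proof}
(1) Resolving $V \ot_A U$ by $T$, and passing to $A$-bimodules by adjunction, are ideas from the earlier proofs. The difference is that we use the adjunction only as an identification of functors to abelian groups. Nothing about products has to be verified for it, or for $p^*$ and $j^*$.

(2) Projectivity of $U$ and $V$ over $A$ served only to make $T$ a resolution, and can be weakened to $\Tor_n^A(V,U) = 0$ for $n>0$. Indeed, $P \to A$ is a homotopy equivalence of complexes of right $A$-modules, and $U$ is projective over $k$. Hence $P \ot_A U$ is a projective $A$-resolution of $U$, and the homology of $T$ is $\Tor_*^A(V,U)$. For example, with $U=V=B$ we see that \textbf{Fgb} passes along every surjection $A \to B$ with $\Tor_n^A(B,B)=0$ for $n>0$.
\end{remark}

Over a field, one often works with one-sided modules instead. Condition \textbf{Fg} for $A$ asks that $\Hoch^*(A)$ be Noetherian, and that $\Ext_A^*(M,M)$ be finitely generated over it, through $- \ot_A M$, for all finitely generated $A$-modules $M$. We write $\bar{A}$ for the quotient of $A$ by its radical. The following is \cite[Corollary 3.8]{Bergh}. The translation between the two conditions is standard (cf.\ \cite[Proposition 2.4]{EHSST}), and we include it for completeness.

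\begin{corollary}\label{cor:Fg}
Suppose that $k$ is a field, and that $\bar{A} \ot_k \bar{A}$ and $\bar{B} \ot_k \bar{B}$ are semisimple. If $B$ separably divides $A$, then \emph{\textbf{Fg}} for $A$ implies \emph{\textbf{Fg}} for $B$.
\end{corollary}

\begin{proof}
It suffices to show that \textbf{Fg} and \textbf{Fgb} are equivalent for $A$, since the same argument applies to $B$. With $P$ as above, adjunction gives
$$\Ext_A^*(M,M) = [P \ot_A M, M] \simeq [P, \Hom_k(M,M)].$$
This is $[P,P]$-linear, by naturality in $P$, and so \textbf{Fgb} implies \textbf{Fg}.

Conversely, assume \textbf{Fg}, so that $[P,\Hom_k(\bar{A},\bar{A})]$ is Noetherian. If $K$ is the center of $\bar{A}$, then $K \ot_k K$ is the center of a semisimple algebra, hence reduced. Thus $\bar{A}$ is separable, and $\bar{A}^e$ is the semisimple quotient of $A^e$ by its radical. The $\bar{A}^e$-module $\Hom_k(\bar{A},\bar{A}) \simeq \bar{A} \ot_k \Hom_k(\bar{A},k)$ is faithful, so every simple $A$-bimodule is one of its summands. Therefore $[P,X]$ is Noetherian for simple $X$, and then for all finitely generated $X$ by induction on the length.
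\end{proof}

\section{Skew group algebras and symmetric tensor categories}\label{sec:applications}

Lemma \ref{lem:retract} is not tied to bimodules, and in this final section we use it for one-sided modules. Let $k$ be a field, and $G$ a finite group acting by automorphisms on a finite dimensional $k$-algebra $A$. The skew group algebra $A \rtimes G$ is the free left $A$-module on $G$, with multiplication $(a \sigma)(b \tau) = a \sigma(b) \sigma \tau$. For this algebra, the retraction is the classical averaging operator.

\begin{proposition}\label{prop:skew}
Suppose that $|G|$ is invertible in $k$, and let $M$ and $Y$ be modules over $R = A \rtimes G$. If $\Ext_A^*(M,Y)$ is Noetherian over $\Ext_A^*(M,M)$, then $\Ext_R^*(M,Y)$ is Noetherian over $\Ext_R^*(M,M)$.
\end{proposition}

\begin{proof}
A projective $R$-resolution $Q$ of $M$ is also a projective $A$-resolution. Let $\Phi(Z)$ be $[Q,Z]$ computed over $A$, a right module over $\Lambda = \Ext_A^*(M,M)$. Let $\iota$ be restriction, and put $\rho(f) = |G|^{-1} \sum_{\sigma \in G} \sigma f \sigma^{-1}$. This formula turns $A$-linear chain maps and homotopies into $R$-linear ones, fixes those that are already $R$-linear, and is natural in $Z$. Now apply Lemma \ref{lem:retract}.
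\end{proof}

Let $(\C, \ot, \unit)$ be a finite tensor category over $k$, with $\Hom_{\C}(\unit,\unit) = k$; see \cite{EGNO}. Its cohomology is \emph{finitely generated} if the graded-commutative ring $\Ext_{\C}^*(\unit,\unit)$ is Noetherian and, for every object $M$, the module $\Ext_{\C}^*(M,M)$ is finitely generated over it through $- \ot M$. Etingof and Ostrik conjectured in \cite{EtingofOstrik} that this always holds.

Suppose that $\C$ is symmetric and that $k$ has characteristic zero. As in \cite{Bergh}, we rely on two structural results. First, by \cite[Section 5.1 and Lemma 5.2]{NegronPlavnik}, base change to the algebraic closure of $k$ gives a finite symmetric tensor category, and if its cohomology is finitely generated, then so is that of $\C$. Second, for algebraically closed $k$, the category $\C$ is tensor equivalent to the category of finite dimensional modules over a Hopf algebra whose underlying algebra is $\wedge W \rtimes G$. Here $G$ is a finite group, and $\wedge W$ is the exterior algebra on a finite dimensional representation of $G$. This follows from \cite[Th{\'e}or{\`e}me 0.6]{Deligne} and \cite[Corollary 2.3.5]{AEG}; see \cite[Section 7.1]{NegronPlavnik}.

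\begin{corollary}[{\cite[Theorem 4.3]{Bergh}}]\label{cor:symmetric}
In characteristic zero, the cohomology of a finite symmetric tensor category is finitely generated.
\end{corollary}

\begin{proof}
By the above, we may work with finite dimensional modules over a Hopf algebra $R = \wedge W \rtimes G$. The only simple $\wedge W$-module is $k$, and $\Ext_{\wedge W}^*(k,k)$ is a polynomial ring in $\dim W$ variables. By induction on the length, $\Ext_{\wedge W}^*(k,Y)$ is Noetherian over this ring for every finite dimensional $Y$. Proposition \ref{prop:skew} then shows that $\Ext_R^*(k,Y)$ is Noetherian over $\Ext_R^*(k,k)$ for every finite dimensional $R$-module $Y$, in particular for $Y=k$. Finally, let $Q$ be a projective $R$-resolution of $k$. Then $Q \ot M$ is a projective resolution of $M$, and duality gives a $[Q,Q]$-linear isomorphism
$$\Ext_R^*(M,M) = [Q \ot M, M] \simeq [Q, M \ot M^*] = \Ext_R^*(k, M \ot M^*).$$
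Hence $\Ext_R^*(M,M)$ is finitely generated as well.
\end{proof}

\end{document}
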